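\documentclass{amsart}

\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\id}{\varepsilon}

\begin{document}

\title{On the last entry of the Schläfli symbol of a chiral extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Montero proved that a finite dually bipartite chiral polytope with regular facets has finite chiral extensions in which the last entry of the Schläfli symbol is divisible by any given even number. We give a short proof of this theorem, based on a single explicit involution. The proof does not need the polytope to be dually bipartite, and it includes the existence theorem of Cunningham and Pellicer. It also shows that all the multiples of a certain integer occur as last entries.
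\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The classical regular solids and tessellations are assembled from congruent pieces of one dimension less. Abstract polytopes, which go back to Danzer and Schulte \cite{DS}, retain the combinatorics of this process and forget the geometry. The standard account of the regular ones is \cite{MS}.

It is natural to ask what can be assembled from a given piece. A polytope whose facets are all copies of $\cK$ is called an \emph{extension} of $\cK$. Its Schläfli symbol, if it has one, is that of $\cK$ followed by one new entry, and one would like to control this entry. For regular polytopes much is known. Danzer's construction \cite{Danzer} produces the value $4$, and Pellicer \cite{Pel09} showed how to prescribe an even value.

Chiral polytopes, which have all the rotational symmetries of regular polytopes but none of the reflections, are harder to build. Their existence in every rank $n \geq 3$ was settled by Pellicer in \cite{Pel10}. A chiral polytope $\cK$ can have a chiral extension only if its own facets are regular \cite[Proposition 9]{SW91}. Under this condition Schulte and Weiss \cite{SW95} obtained an infinite chiral extension from an amalgamated free product, and Cunningham and Pellicer \cite{CP} obtained a finite one when $\cK$ is finite.

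Montero \cite{Mon} studied the new entry in the chiral case. He assumes that $\cK$ is \emph{dually bipartite}, that is, its facets can be given two colours so that the two facets on each $(n-2)$-face differ in colour, where $n$ is the rank of $\cK$. His main result \cite[Theorem 3.1]{Mon} says that if such a $\cK$ is finite, chiral and has regular facets, then for every $s \geq 1$ it has a finite chiral extension whose last entry is a multiple of $2s$. The proof joins $2s$ copies of the Cayley graph of $\Aut(\cK)$ by a matching, built in four steps with the help of the colouring. A second construction \cite[Theorem 4.3]{Mon} changes the last entry of a given chiral extension, provided that $\cK$ has a suitable regular quotient.

Here we prove Montero's theorem for all finite chiral polytopes with regular facets. The extension is defined by one formula, and the verification takes a few lines. From the literature we use only the description by Schulte and Weiss \cite{SW91} of the groups of chiral polytopes, on which the earlier proofs also rest.

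Several ingredients are borrowed. Representing an amalgam of groups by means of coset representatives is the idea of Neumann's permutational products \cite{Neu}. Our rule for choosing the representatives, and the way the involution is extended from them to whole cosets, are those of Cunningham and Pellicer \cite[Section 4]{CP}. A cyclic arrangement of copies appears in \cite{Mon}, and ours is a voltage cover in the sense of \cite{GT}. The new point is to interchange just two cosets, in such a way that the last rotation acts on the copies of the identity element as a cyclic shift. This one property gives both the divisibility of the last entry and the last of the intersection conditions.

Section~\ref{sec:basics} fixes notation and states the results that we quote. The main theorem is proved in Section~\ref{sec:main}. In Section~\ref{sec:quotients}, which is independent of it, we give a short proof of Montero's second theorem. Section~\ref{sec:torus} treats maps on the torus.

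\section{Basic notions}\label{sec:basics}

We follow \cite{MS,SW91}, where details can be found. The identity of a group is denoted by $\id$.

\subsection{Regular and chiral polytopes}

An \emph{$n$-polytope} is a ranked partially ordered set, with a least face of rank $-1$ and a greatest face of rank $n$, that is strongly flag-connected and satisfies the diamond condition. Its \emph{facets} are its faces of rank $n-1$, regarded as $(n-1)$-polytopes. For a flag $\Phi$ and $0 \leq i \leq n-1$, the \emph{$i$-adjacent} flag $\Phi^{i}$ is the one that differs from $\Phi$ only in rank $i$. Automorphisms act freely on flags.

A polytope is \emph{regular} if its automorphism group is transitive on flags. The group is then generated by the involutions $\rho_{0}, \dots, \rho_{n-1}$ with $\Phi\rho_{i} = \Phi^{i}$, where $\Phi$ is a fixed base flag. A polytope is \emph{chiral} if it has two flag orbits and adjacent flags always lie in different orbits. It is \emph{rotary} if it is chiral, or regular and orientable.

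A rotary $n$-polytope has automorphisms $\sigma_{1}, \dots, \sigma_{n-1}$ given by $\Phi\sigma_{i} = (\Phi^{i})^{i-1}$. They generate its \emph{rotation group} $\Gamma$, which is the full automorphism group in the chiral case. In the regular case $\sigma_{i} = \rho_{i-1}\rho_{i}$. The \emph{Schläfli symbol}, or \emph{type}, is $\{p_{1}, \dots, p_{n-1}\}$, where $p_{i} \geq 2$ is the order of $\sigma_{i}$. The generators satisfy
\begin{equation}\label{eq:rels}
 (\sigma_{i}\sigma_{i+1}\cdots\sigma_{j})^{2} = \id \qquad \text{for } i<j.
\end{equation}
They also have the \emph{intersection property}: $\Gamma^{I} \cap \Gamma^{J} = \Gamma^{I \cap J}$ for all $I,J \subseteq \{0, \dots, n-1\}$, where $\Gamma^{I} = \langle \sigma_{i+1}\cdots\sigma_{j} : i,j \in I,\ i<j\rangle$. We write
\[
 \Gamma_{k} = \langle \sigma_{k}, \dots, \sigma_{n-1}\rangle,
 \qquad\text{so that}\qquad
 \Gamma = \Gamma_{1} \geq \Gamma_{2} \geq \dots \geq \Gamma_{n} = \{\id\}.
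\]

\subsection{Groups of chiral extensions}

The rotation group, with its generators, determines a rotary polytope up to isomorphism. In the other direction we have the following standard result.

\begin{thm}[{\cite[Theorem 1 and Lemma 10]{SW91}}]\label{thm:SW}
Let $n \geq 3$ and let $G$ be a group generated by non-trivial elements $\sigma_{1}, \dots, \sigma_{n}$ satisfying \eqref{eq:rels}. Suppose that $\Gamma = \langle \sigma_{1}, \dots, \sigma_{n-1}\rangle$ has the intersection property and that
\[
 \Gamma \cap \langle \sigma_{k}, \dots, \sigma_{n}\rangle = \langle \sigma_{k}, \dots, \sigma_{n-1}\rangle \qquad \text{for } 2 \leq k \leq n.
\]
Then $G$, with these generators, is the rotation group of a rotary $(n+1)$-polytope. Its facets are isomorphic to the rotary $n$-polytope with rotation group $\Gamma$.
\end{thm}

A regular polytope has regular facets, so a rotary polytope with chiral facets is chiral. This gives the form in which we use the theorem.

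\begin{coro}\label{coro:criterion}
Let $\cK$ be a chiral $n$-polytope with group $\Gamma = \langle \sigma_{1}, \dots, \sigma_{n-1}\rangle$. Let $G = \langle \Gamma, \sigma_{n}\rangle$ be a group containing $\Gamma$, with $\sigma_{n} \neq \id$, such that
\begin{enumerate}
 \item[(R)] $(\sigma_{k}\cdots\sigma_{n})^{2} = \id$ for $1 \leq k \leq n-1$;
 \item[(I)] $\Gamma \cap \langle \sigma_{k}, \dots, \sigma_{n}\rangle \subseteq \Gamma_{k}$ for $2 \leq k \leq n$.
\end{enumerate}
Then $G$ is the automorphism group of a chiral extension of $\cK$, and the last entry of its Schläfli symbol is the order of $\sigma_{n}$. The extension is finite if $G$ is finite.
\end{coro}

\subsection{Maniplexes and quotients}

These notions are needed only in Section~\ref{sec:quotients}. An \emph{$n$-maniplex} \cite{Wil} is a set of flags with fixed-point-free involutions $r_{0}, \dots, r_{n-1}$, acting on the left, that generate a transitive group. One requires that $r_{i}$ and $r_{j}$ agree on no flag when $i \neq j$, and commute when $|i-j| \geq 2$. The \emph{facets} are the orbits of $\langle r_{0}, \dots, r_{n-2}\rangle$. A maniplex is \emph{regular} if the permutations commuting with all the $r_{i}$ act transitively on flags. A polytope is a maniplex, with $r_{i}\Phi = \Phi^{i}$. We call $\cR$ a \emph{quotient} of $\cK$ if some map from the flags of $\cK$ onto those of $\cR$ commutes with every $r_{i}$.

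\section{Extensions of chiral polytopes with regular facets}\label{sec:main}

The goal of this section is the following theorem. For $\cK$ dually bipartite and $m = 2s$ it is \cite[Theorem 3.1]{Mon}.

\begin{thm}\label{thm:main}
Let $n \geq 3$, let $\cK$ be a finite chiral $n$-polytope with regular facets, and let $m \geq 2$ be an integer. Then $\cK$ has a finite chiral extension of type $\{p_{1}, \dots, p_{n}\}$ with $m \mid p_{n}$.
\end{thm}

\begin{coro}\label{coro:many}
Every finite chiral polytope with regular facets has infinitely many pairwise non-isomorphic finite chiral extensions.
\end{coro}

Let $\Gamma = \Aut(\cK)$ and $\Delta = \langle \sigma_{1}, \dots, \sigma_{n-2}\rangle$. Then $\Delta$ is the rotation group of the base facet. This facet is regular, so its automorphism group is $\langle \rho_{0}, \dots, \rho_{n-2}\rangle$, with $\sigma_{i} = \rho_{i-1}\rho_{i}$ for $i \leq n-2$. For $h \in \Delta$ put
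\[
 \bar{h} = \rho_{n-2}\,h\,\rho_{n-2}.
\]
By the intersection property, $\Delta \cap \Gamma_{k} = \langle \sigma_{k}, \dots, \sigma_{n-2}\rangle$ for $k \leq n-1$. This group consists of the words of even length in $\rho_{k-1}, \dots, \rho_{n-2}$. Hence $h \mapsto \bar{h}$ is an automorphism of $\Delta$ that is its own inverse and preserves each $\Delta \cap \Gamma_{k}$.

From each coset $\Delta g$ of $\Gamma$ choose a representative that lies in $\Gamma_{k}$ with $k$ as large as possible. Let $T$ be the set of representatives. Every element of $\Gamma$ is uniquely of the form $hx$ with $h \in \Delta$ and $x \in T$, and by our choice
\begin{equation}\label{eq:reps}
 hx \in \Gamma_{k} \quad\Longrightarrow\quad x \in \Gamma_{k} \ \text{ and } \ h \in \Delta \cap \Gamma_{k}.
\end{equation}
Since $\Delta \cap \Gamma_{n-1}$ is trivial, \eqref{eq:reps} shows that $\Gamma_{n-1} \subseteq T$. In particular, $\id$ and $\sigma_{n-1}$ are distinct elements of $T$.

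Regard $\Gamma$ as a group of permutations of $\Gamma \times \bZ_{m}$, acting by left multiplication on the first coordinate. Define a map $\tau$ on this set by
\begin{equation}\label{eq:tau}
 \tau(hx, i) =
 \begin{cases}
  (\bar{h}\sigma_{n-1},\ i+1) & \text{if } x = \id,\\
  (\bar{h},\ i-1) & \text{if } x = \sigma_{n-1},\\
  (\bar{h}x,\ i) & \text{otherwise,}
 \end{cases}
\end{equation}
for $h \in \Delta$, $x \in T$ and $i \in \bZ_{m}$. We compose maps from right to left. It is immediate from \eqref{eq:tau} that $\tau^{2} = \id$ and that $\tau h = \bar{h}\tau$ for all $h \in \Delta$. Finally, put $\sigma_{n} = \sigma_{n-1}^{-1}\tau$.

\begin{prop}\label{prop:main}
The permutation group $\langle \sigma_{1}, \dots, \sigma_{n}\rangle$ is the automorphism group of a finite chiral extension of $\cK$, and $m$ divides the order of $\sigma_{n}$.
\end{prop}

\begin{proof}
The first line of \eqref{eq:tau} gives
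\begin{equation}\label{eq:shift}
 \sigma_{n}(\id, i) = (\id, i+1).
\end{equation}
So $\sigma_{n}$ has a cycle of length $m$, and its order is a multiple of $m$. In particular, $\sigma_{n} \neq \id$. The group is finite, so it remains to check (R) and (I) of Corollary~\ref{coro:criterion}.

For (R), write $\sigma_{k}\cdots\sigma_{n} = w\tau$, where $w = \sigma_{k}\cdots\sigma_{n-2} = \rho_{k-1}\rho_{n-2}$ (and $w=\id$ if $k = n-1$). Then $\bar{w} = w^{-1}$, so $(w\tau)^{2} = w\bar{w}\tau^{2} = \id$.

For (I), we claim that $\langle \sigma_{k}, \dots, \sigma_{n}\rangle$ preserves the set $\Gamma_{k} \times \bZ_{m}$. For $k = n$ this is \eqref{eq:shift}. For $k \leq n-1$ the group is $\langle \Gamma_{k}, \tau\rangle$, so only $\tau$ needs to be considered. If $hx \in \Gamma_{k}$, then $x$ and $h$ lie in $\Gamma_{k}$ by \eqref{eq:reps}, and hence so does $\bar{h}$. As $\sigma_{n-1} \in \Gamma_{k}$ too, all three values in \eqref{eq:tau} lie in $\Gamma_{k} \times \bZ_{m}$, which proves the claim. Now if $g \in \Gamma \cap \langle \sigma_{k}, \dots, \sigma_{n}\rangle$, then $(g,0) = g(\id,0) \in \Gamma_{k} \times \bZ_{m}$. That is, $g \in \Gamma_{k}$.
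\end{proof}

This proves Theorem~\ref{thm:main}, and Corollary~\ref{coro:many} follows by letting $m$ grow.

\begin{rem}
In \cite{CP} and \cite{Mon} the involution takes each $\sigma_{n-1}^{j}$ to $\sigma_{n-1}^{-j}$ in another copy of $\Gamma$, so that $\sigma_{n}$ alternates between copies of $\id$ and of $\sigma_{n-1}^{-1}$. The colouring in \cite{Mon} makes these two kinds of step go the same way round the cycle of copies. In \eqref{eq:shift} there is only one kind of step, which is why no colouring is needed.
\end{rem}

Although it is not needed for Theorem~\ref{thm:main}, we can also compute the last entry.

\begin{coro}\label{coro:exact}
For every finite chiral polytope $\cK$ with regular facets there is a positive integer $q$ such that each positive multiple of $q$ is the last entry of the Schläfli symbol of a finite chiral extension of $\cK$.
\end{coro}

\begin{proof}
Fix $T$. By \eqref{eq:tau} we have $\sigma_{n}(g,i) = (\pi(g), i+v(g))$, where $\pi$ is a permutation of $\Gamma$ independent of $m$, and $v$ takes the value $1$ on $\Delta$, $-1$ on $\Delta\sigma_{n-1}$ and $0$ elsewhere. Let $r$ be the order of $\pi$. Then
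\[
 \sigma_{n}^{r}(g,i) = (g, i+u(g)), \qquad\text{where}\quad u(g) = \sum_{j=0}^{r-1} v(\pi^{j}(g)) \in \bZ.
\]
Since $u(\id) = r$, the integers $u(g)$ have a positive greatest common divisor $d$. Take $m = ds$ with $s \geq 2$. The $u(g)$ generate the subgroup of order $s$ of $\bZ_{m}$, so $\sigma_{n}^{r}$ has order $s$. The order of $\sigma_{n}$ is a multiple of $r$, so it equals $rs$. Thus $q = 2r$ works.
\end{proof}

\section{Extensions in the presence of a regular quotient}\label{sec:quotients}

We turn to Montero's second theorem. As in \cite{Mon}, we mix the given extension with a group generated by reflections, and we obtain the intersection property by the quotient argument of \cite[Lemma 3.2]{BJS}. The auxiliary group is a variant of the one in Pellicer's construction $2s^{\cK-1}$ \cite{Pel09}. Writing it as a group of affine maps saves us from building a maniplex for it and finding the automorphisms of that maniplex.

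\begin{thm}[{\cite[Theorem 4.3]{Mon}}]\label{thm:quot}
Let $\cK$ be a chiral $n$-polytope, and suppose that some regular maniplex $\cR$ with at least two facets is a quotient of $\cK$. If $\cK$ has a chiral extension $\cP$ of type $\{p_{1}, \dots, p_{n-1}, q\}$, then for every $s \geq 1$ it has one of type $\{p_{1}, \dots, p_{n-1}, \lcm(q,2s)\}$, which is finite if $\cP$ is finite.
\end{thm}

\begin{proof}
Write $\Aut(\cP) = \langle \sigma_{1}, \dots, \sigma_{n}\rangle$ and identify $\cK$ with the base facet, so that $\Gamma = \Aut(\cK) = \langle \sigma_{1}, \dots, \sigma_{n-1}\rangle$. Let $W = \langle r_{0}, \dots, r_{n-1}\rangle$ be the group acting on the flags of $\cR$.

A word in the $\sigma_{i}$ moves the base flag of $\cK$ in the same way as the corresponding word in the $r_{i-1}r_{i}$. So if the first word is trivial, the second fixes a flag of $\cR$, and by regularity it fixes all of them. Thus $\sigma_{i} \mapsto r_{i-1}r_{i}$ defines a homomorphism $\Gamma \to W$.

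Since $\cR$ has at least two facets, $r_{n-1}$ does not lie in $W_{0} = \langle r_{0}, \dots, r_{n-2}\rangle$. Let $V$ be the free $\bZ_{2s}$-module on the left cosets of $W_{0}$, and let $W$ act on $V$ by permuting this basis. The basis vector $e = W_{0}$ is fixed by $r_{0}, \dots, r_{n-2}$, and $e' = r_{n-1}e$ is a different basis vector. Define $r_{n}(y) = 2e-y$ for $y \in V$. Then $r_{n}^{2} = \id$, and $r_{n}$ commutes with $r_{0}, \dots, r_{n-2}$ on $V$. Hence the permutations $\lambda_{i} = r_{i-1}r_{i}$ of $V$, for $1 \leq i \leq n$, satisfy \eqref{eq:rels}. Moreover,
\[
 \lambda_{n}(y) = 2e' - r_{n-1}y, \qquad \lambda_{n}^{2}(y) = y + 2(e'-e).
\]
So $\lambda_{n}^{2}$ has order $s$. The odd powers of $\lambda_{n}$ have linear part $-r_{n-1}$, which is non-trivial because $-e' \neq e$. Therefore $\lambda_{n}$ has order $2s$.

Let $G$ be generated by the pairs $\hat\sigma_{i} = (\sigma_{i}, \lambda_{i})$ for $1 \leq i \leq n$. They satisfy (R), and $\hat\sigma_{n}$ has order $\lcm(q,2s)$. The subgroup $\hat\Gamma = \langle \hat\sigma_{1}, \dots, \hat\sigma_{n-1}\rangle$ is the graph of a homomorphism defined on $\Gamma$, so the first projection identifies it with $\Gamma$. An element of $\hat\Gamma \cap \langle \hat\sigma_{k}, \dots, \hat\sigma_{n}\rangle$ projects into $\Gamma_{k}$, by the intersection property of $\Aut(\cP)$. This gives (I), and Corollary~\ref{coro:criterion} applies. If $\cP$ is finite, then so are $\cR$, $V$ and $G$.
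\end{proof}

\section{Maps on the torus}\label{sec:torus}

Polygons are regular, so the results of Section~\ref{sec:main} apply to every finite chiral $3$-polytope. This includes all the chiral toroidal maps $\{4,4\}_{(b,c)}$, $\{3,6\}_{(b,c)}$ and $\{6,3\}_{(b,c)}$. The constructions in \cite[Section 5]{Mon} leave out $\{4,4\}_{(b,c)}$ when $b,c$ are coprime and $b \not\equiv c \pmod{2}$, and $\{6,3\}_{(b,c)}$ when $b,c$ are coprime and $b \not\equiv c \pmod{3}$. We work out the smallest of these cases.

\begin{exam}
The group of $\cK = \{4,4\}_{(2,1)}$ consists of the twenty maps $z \mapsto az+b$ of $\bZ_{5}$ with $a \neq 0$. We denote such a map by the pair of digits $ab$. For a suitable base flag, $\sigma_{1} = 20$ and $\sigma_{2} = 21$. Then
\[
 \Delta = \{10, 20, 30, 40\}, \qquad \Delta\sigma_{2} = \{21, 42, 13, 34\}, \qquad \bar{h} = h^{-1},
\]
and we may take $T = \{10, 21, 43, 32, 11\}$. The permutation $\pi$ from the proof of Corollary~\ref{coro:exact} is
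\[
 (10)\,(20\ 31\ 14)\,(30\ 23\ 11)\,(40\ 44\ 24)\,(42)\,(21\ 32\ 43)\,(13\ 12\ 33)\,(34\ 22\ 41).
\]
Each of these cycles contains exactly one element of $\Delta \cup \Delta\sigma_{2}$. Hence the cycles of $\sigma_{3}$ on $\Gamma \times \bZ_{m}$ have lengths $m$ and $3m$, and $\cK$ has a finite chiral extension of type $\{4,4,3m\}$ for every $m \geq 2$.
\end{exam}

\end{document}
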